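\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym,enumerate}

\newcommand{\proof}{\par\noindent{\it Proof.\ \ }}
\newcommand\qed{\ifmmode\square\else\nolinebreak\hfill$\Box$\fi\par\vskip12pt}
\newcommand\F{{\mathbb F}}
\newcommand\calC{{\mathcal C}}
\DeclareMathOperator\diam{{\sf diam}}
\DeclareMathOperator\dist{{\sf d}}
\DeclareMathOperator\Aut{{\sf Aut}}
\DeclareMathOperator\SL{{\sf SL}}
\DeclareMathOperator\PSL{{\sf PSL}}
\DeclareMathOperator\PGL{{\sf PGL}}
\DeclareMathOperator\Sp{{\sf Sp}}
\DeclareMathOperator\PSp{{\sf PSp}}
\newcommand\GamL{{\sf \Gamma L}}
\newcommand\PGamL{{\sf P\Gamma L}}
\newcommand\POm{{\sf P\Omega}}
\newcommand\Her{{\sf Her}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
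\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Locally $s$-distance transitive graphs without triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $s_0$ such that every finite triangle-free locally $s_0$-distance transitive graph is locally distance transitive, and we list these graphs. This is an analogue, for distance transitivity, of the bounds of Weiss and of van Bon and Stellmacher for arc transitivity. In particular, a locally $s_0$-distance transitive graph that is not vertex-transitive is the inclusion graph of two consecutive levels in a lattice of subsets or subspaces.
\end{abstract}

\section{Introduction}

Devillers, Giudici, Li and Praeger \cite{DGLP1} introduced locally $s$-distance transitive graphs as a common framework for distance transitive graphs and locally $s$-arc transitive graphs. Unless stated otherwise, our graphs are finite, simple and connected. Write $\Gamma_i(v)$ for the set of vertices at distance $i$ from $v$, and $\Gamma(v)=\Gamma_1(v)$. Given $G\leq\Aut(\Gamma)$, we call $\Gamma$ \emph{locally $(G,s)$-distance transitive} if $s\leq\diam(\Gamma)$ and $G_v$ is transitive on each of $\Gamma_1(v),\dots,\Gamma_s(v)$, for every vertex $v$. We omit $G$ when $G=\Aut(\Gamma)$, and we omit $s$ when $s=\diam(\Gamma)$.

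The basic fact about arc transitivity is that $s$ is bounded. If all valencies are at least $3$, then $s\leq7$ for an $s$-arc transitive graph \cite{Weiss} and $s\leq 9$ for a locally $s$-arc transitive graph \cite{vBS}. For distance transitivity there is no such bound, because distance transitive graphs can have any diameter. Bounds were found in \cite{DGLP2} when $\Gamma$ has a star $K_{1,r}$ as a normal quotient: $s\leq4$ if $r\geq3$, and $s\leq14$ if $r=2$ and $\Gamma$ is not a cycle.

This raises the question whether, with no assumption on quotients, a few classical families account for all large values of $s$. We show that they do when $\Gamma$ has no triangles. This covers all bipartite graphs, and so all cases in which $G$ is intransitive on vertices. It also covers all non-complete locally $2$-arc transitive graphs. The graphs below are defined in Example~\ref{ex}.

\begin{theorem}\label{main}
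There is an integer $s_0$ with the following property. If $\Gamma$ is triangle-free and locally $(G,s)$-distance transitive with $s\geq s_0$, then $\Gamma$ is locally $(G,\diam(\Gamma))$-distance transitive and is one of:
\begin{enumerate}[(a)]
\item a cycle;
\item a cube or a folded cube;
\item a dual polar graph $D_n(q)$;
\item a Hermitian forms graph $\Her_n$ over $\F_4$;
\item an inclusion graph $I_q(n,e)$, where $q$ is $1$ or a prime power;
\item an Odd graph.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
A locally $s_0$-distance transitive graph that is not vertex-transitive is isomorphic to $I_q(n,e)$ with $n\neq 2e+1$. In particular it is not regular.
\end{corollary}

The diameter in Theorem~\ref{main} may be arbitrarily large compared with $s$, and transitivity is assumed on pairs of vertices only, not on the geodesics between them. The case $s=\diam(\Gamma)$ determines the triangle-free distance transitive graphs of large diameter. Our proof does not use the programme to classify distance transitive graphs through their primitive automorphism groups, for which see \cite{vB} and the recent account \cite{Hua}. It does use the classification of finite simple groups.

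Earlier work on $s$-distance transitivity and on the stronger notion of $s$-geodesic transitivity includes reduction theorems \cite{DGLP1,Huang,JP} and results for small $s$ or small valency \cite{JKL,ZPGFF}. We know of no published absolute bound of the above kind. Our last step is close to the work of Cameron and Praeger \cite{CP} and of Ivanov and Praeger \cite{IP} on locally projective graphs of girth $4$ and $5$. There the local action is part of the hypothesis, while here it has to be found.

\begin{remark}{\rm
Our argument is asymptotic and we have not computed $s_0$. Certainly $s_0\geq14$, since subdividing every edge of a $7$-arc transitive graph of large girth gives a locally $13$-distance transitive graph.}
\end{remark}

Section~\ref{sec:prelim} contains the examples and the main results that we quote. In Section~\ref{sec:numbers} we show that, when $s$ is large, two vertices at bounded distance are joined by very few geodesics compared with the valency. Consequently every orbit on short geodesics has a density with small denominator. In Section~\ref{sec:local} this is used to show that the local actions are $2$-transitive and involve a large alternating or classical group. Sections~\ref{sec:g3} and~\ref{sec:g2} identify the graphs of girth at least $6$ and at most $5$ respectively, and Section~\ref{sec:end} completes the proof.

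\subsection*{Commentary and future directions}

We do not treat graphs with triangles. These are vertex-transitive, and further families occur, such as the Hamming, Johnson and Grassmann graphs.

\begin{problem}{\rm Is every $s$-distance transitive graph with triangles distance transitive, once $s$ exceeds some absolute constant?}\end{problem}

\begin{problem}{\rm Does Theorem~\ref{main} hold with $s_0=14$?}\end{problem}

\section{Definitions, examples and preliminary results}\label{sec:prelim}

\subsection{Examples}

\begin{example}\label{ex}{\rm
The \emph{$n$-cube} has vertex set $\F_2^n$, with vectors adjacent when they differ in one coordinate. Identifying complementary vectors gives the \emph{folded $n$-cube}. Both admit the group $2^{n-1}{:}A_n$.

The vertices of $D_n(q)$ are the maximal totally singular subspaces of a $2n$-dimensional quadratic space of plus type over $\F_q$. Two are adjacent when they meet in dimension $n-1$. This graph admits $\POm^+_{2n}(q)$.

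The vertices of $\Her_n$ are the Hermitian $n\times n$ matrices over $\F_4$. Two are adjacent when their difference has rank $1$. This graph admits the translations and $\SL_n(4)$.

The vertices of $I_q(n,e)$ are the subspaces of $\F_q^n$ of dimension $e$ or $e+1$, with adjacency given by inclusion. For $q=1$ we use subsets of an $n$-set. This graph admits $\PSL_n(q)$, or $A_n$ if $q=1$. Identifying complementary sets in $I_1(2e+1,e)$ gives an \emph{Odd graph}.

When the diameter is large, each vertex stabiliser in the group named is transitive on every set $\Gamma_i(v)$; see \cite[Chapter 9]{BCN}.}
\end{example}

Put $\widetilde\Gamma=\Gamma$ if $\Gamma$ is bipartite. Otherwise let $\widetilde\Gamma$ be the bipartite double, in which $(v,0)$ is adjacent to $(w,1)$ whenever $v$ is adjacent to $w$. Here $G$ acts on the first coordinate.

\begin{lemma}\label{double}
Suppose that $\widetilde\Gamma$ is a graph of large diameter from Example~$\ref{ex}$ and is locally $(G,\diam(\widetilde\Gamma))$-distance transitive. Then the conclusion of Theorem~$\ref{main}$ holds for $\Gamma$ and $G$.
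\end{lemma}
\proof
We may assume that $\Gamma$ is not bipartite. As $G_v$ fixes both $(v,0)$ and $(v,1)$, one of the sets $\widetilde\Gamma_i((v,0))$ with $i$ odd consists of $(v,1)$ alone. Among the bipartite graphs in Example~\ref{ex} this happens only for the $n$-cube with $n$ odd and for $I_1(2e+1,e)$, and then $(v,1)$ is the complement of $(v,0)$. So $\Gamma$ is a folded cube or an Odd graph. Finally, $\Gamma_i(v)$ lifts into $\widetilde\Gamma_i((v,0))$, so $G_v$ is transitive on it.
\qed

\subsection{Graph theoretic concepts}

Let $\Gamma$ be triangle-free and locally $(G,s)$-distance transitive with $s\geq3$. If $\Gamma$ is bipartite we replace $G$ by the subgroup fixing both biparts, which does not change the vertex stabilisers. We call the $G$-orbits on vertices \emph{types}. Vertices joined by a walk of even length have the same type. So the types are the two biparts if $\Gamma$ is bipartite, and otherwise there is only one type. For $j<s$, the pairs $(x,v)$ at distance $j$ with $v$ of a given type form a single $G$-orbit. All distances considered below are less than $s$.

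Let $k(v)$ be the valency of $v$. For $\dist(x,v)=j$, let $C(x,v)$, $A(x,v)$ and $B(x,v)$ be the sets of neighbours of $v$ at distance $j-1$, $j$ and $j+1$ from $x$, and put
\[N(x,v)=C(x,v)\cup A(x,v).\]
Their sizes $c_j(v)$, $a_j(v)$, $b_j(v)$ and $n_j(v)$ depend only on $j$ and the type of $v$. (In \cite{DGLP2} they are indexed by $x$ instead.) We often drop $v$ when its type is immaterial. In a bipartite graph $N(x,v)=C(x,v)$.

If $y$ lies on a geodesic from $x$ to $v$, then $C(y,v)\subseteq C(x,v)$ and $N(y,v)\subseteq N(x,v)$. If $v$ lies on a geodesic from $x$ to $z$, then $C(z,v)\subseteq B(x,v)$. Thus $c_j$ and $n_j$ are non-decreasing in $j$, and $c_i(v)\leq b_j(v)$ for $i+j<s$.

Put $\delta_t(v)=n_t(v)-n_{t-1}(v)$. Let $t\geq2$ and $\dist(u,w)=t-1$. We say that $p\in B(w,u)$ and $y\in B(u,w)$ are \emph{linked} if $\dist(p,y)\leq t$. The vertices linked to $p$ form the set $N(p,w)\setminus N(u,w)$, and symmetrically for $y$. Hence
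\begin{equation}\label{eq:b}
b_{t-1}(u)\,\delta_t(w)=b_{t-1}(w)\,\delta_t(u).
\end{equation}
If $t\geq3$ and $\dist(x,v)=t$, counting the pairs in $C(v,x)\times C(x,v)$ at distance $t-2$ gives
\begin{equation}\label{eq:c}
c_t(x)\,c_{t-1}(v)=c_t(v)\,c_{t-1}(x).
\end{equation}
In a bipartite graph, \eqref{eq:b} compares the two types for even $t$, and \eqref{eq:c} does so for odd $t$. So the condition $\delta_t(v)>0$ does not depend on $v$. If it holds and $t\geq2$, we call $t$ a \emph{jump}.

Let $\Gamma$ have girth $2g$ or $2g+1$, so that $g\geq2$. Every $g$-arc is a geodesic. If $g<s$, then $g$ is the least jump.

\begin{lemma}\label{girth}
If $s\geq17$ and $\Gamma$ is not a cycle, then $g\leq16$.
\end{lemma}
\proof
Suppose $g\geq17$. The $16$-arcs starting at $v$ correspond bijectively to the vertices in $\Gamma_{16}(v)$, so $G_v$ is transitive on them. By \cite{vBS} one of the types has valency $2$. Then $\Gamma$ is the subdivision of an $8$-arc transitive graph of valency at least $3$, contrary to \cite{Weiss}.
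\qed

\subsection{Quoted results}

The first result is due to Ray-Chaudhuri and Sprague \cite{RS}; see also \cite[Section 9.3]{BCN} and \cite{Koolen}.

\begin{theorem}\label{RS}
Let $q\geq1$ be an integer, and let $\Sigma$ be a bipartite graph whose valencies all exceed $q^2+q+1$. Suppose that $|C(x,v)|=1$ whenever $\dist(x,v)=2$, and that $|C(x,v)|=q+1$ whenever $\dist(x,v)\in\{3,4\}$. Then $q$ is $1$ or a prime power, and $\Sigma\cong I_q(n,e)$ for some $n$ and $e$.
\end{theorem}

The next is read off from the classifications of flag-transitive linear spaces \cite{BDDKLS,Lie98,Saxl} and of $2$-transitive groups \cite[Sections 7.3, 7.4]{Cam}. In those lists, all groups other than the ones named here have order bounded by a fixed power of the degree.

\begin{theorem}\label{2trans}
Let $L$ run through a sequence of permutation groups of degree $k\to\infty$ with $\log|L|/\log k\to\infty$. Suppose that $L$ is $2$-transitive, or is flag-transitive on a linear space with more than one line. Then, apart from finitely many terms, $L$ is $2$-transitive and one of the following holds, with $n\to\infty$:
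\begin{enumerate}[(a)]
\item $L$ contains $A_k$;
\item $\PSL_n(q)\leq L\leq\PGamL_n(q)$, acting on the points of a projective space;
\item $L=\F_q^n{:}L_0$ is affine, where $L_0\leq\GamL_n(q)$ has $\SL_n(q)$ or $\Sp_n(q)$ as a normal subgroup;
\item $L=\Sp_n(2)$, acting on the quadratic forms of one type.
\end{enumerate}
\end{theorem}

\section{Intersection numbers}\label{sec:numbers}

We assume the following until the end of Section~\ref{sec:g2}.

\begin{hypothesis}\label{hyp}{\rm
The triple $(\Gamma,G,s)$ runs through an infinite sequence with $s\to\infty$. Each $\Gamma$ is triangle-free and locally $(G,s)$-distance transitive, and is not a cycle.}
\end{hypothesis}

We pass to subsequences and discard finitely many terms without comment. By Lemma~\ref{girth} we may assume that $g$ is constant. We may also assume that all or none of the graphs are bipartite and, by a diagonal argument, that each fixed $t$ is eventually always or eventually never a jump. Unless stated otherwise, distances and lengths of walks are fixed along the sequence, and implied constants may depend on them. Let $\kappa$ be the least valency. We call a number \emph{small} if it is at most $\kappa^{o(1)}$, and a set \emph{small} if its size is.

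\begin{lemma}\label{denom}
Consider the geodesics of length $\ell$ starting at vertices of a given type, and let $M$ be the number of them with given ends.
\begin{enumerate}[(a)]
\item The proportion of any $G$-invariant set of these geodesics is a multiple of $1/M$.
\item Let $\Omega$ consist of those obtained by prolonging a geodesic $P$ by prescribed numbers of steps at its two ends. The proportion of any $G_P$-invariant subset $\Sigma$ in $\Omega$ has denominator at most $M^2$.
\end{enumerate}
\end{lemma}
\proof
(a) An invariant set contains the same number of geodesics for each pair of ends.

(b) All geodesics of the same length and type as $P$ have $|\Omega|$ prolongations. So the proportion of $\Sigma^G$ is that of $P^G$ multiplied by $|\Sigma|/|\Omega|$. By (a) these two proportions are $a/M$ and $a'/M'$, with $1\leq a'\leq M'\leq M$. Thus $|\Sigma|/|\Omega|=aM'/(a'M)$.
\qed

Inequality \eqref{eq:ter} below is essentially due to Terwilliger \cite{Ter}.

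\begin{lemma}\label{basic}
We have $\kappa\to\infty$, and $b_j(v)/k(v)$ is bounded away from $0$. If $\Gamma$ is bipartite, then there are infinitely many jumps and $c_j(v)=o(k(v))$.
\end{lemma}
\proof
Let $\Gamma$ be bipartite and let $t$ be a jump. Take a geodesic from $x$ through $u$ to $w$, with $\dist(x,u)=j$ and $\dist(u,w)=t-1$. Every vertex linked to a member of $C(x,u)$ lies in $C(x,w)\setminus C(u,w)$. Hence
\[c_{j+t-1}(w)\geq c_{t-1}(w)+c_j(u)\delta_t(w)/\delta_t(u).\]
Applying this twice, we get
\begin{equation}\label{eq:ter}
c_{j+2t-2}(v)\geq c_j(v)+c_{t-1}(v)\qquad\text{whenever }j+2t-2<s.
\end{equation}
Taking $t=g$ shows that $\kappa\to\infty$ and that there are infinitely many jumps. Taking a jump $t>j$ gives $k(v)\geq\lfloor(s-1)/(2t-2)\rfloor\,c_j(v)$.

Now let $\Gamma$ be non-bipartite, of valency $k$. If $k$ were bounded, compactness would give an infinite locally finite distance transitive graph with cycles but no triangles. There is no such graph, by Macpherson \cite{Mac}. For adjacent $y,z$, the proportion of $\Gamma_j(y)$ lying outside $\Gamma_j(z)$ is $(b_j+c_j)/k\leq 2b_j/k$. The spheres of radius $j$ about the ends of a geodesic of length $2j+1$ are disjoint, so $(2j+1)\cdot2b_j/k\geq1$.
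\qed

The next lemma makes the growth of the $c_j$ multiplicative. For $t=2$, a Cauchy--Schwarz argument of this kind appears in Curtin's work \cite{Curtin}. Fix $u$ and $t\geq2$. For $w\in\Gamma_{t-1}(u)$ and $y\in\Gamma(w)\setminus C(u,w)$, put
\[D(w,y)=\{p\in B(w,u)\mid \dist(p,y)=t-1\}.\]
For a given $w$, each $p\in B(w,u)$ lies in $D(w,y)$ for exactly $\delta:=c_t(w)-c_{t-1}(w)$ vertices $y$.

\begin{lemma}\label{growth}
Suppose that $\delta>0$, and that any two distinct neighbours of $u$ lie together in $D(w,y)$ for at most $\theta\delta|\Gamma_{t-1}(u)|$ pairs $(w,y)$. Then, for $j\geq1$,
\[c_j(u)\,\delta\leq c_{j+t-1}(w)\bigl(1+O(\theta c_j(u))\bigr).\]
\end{lemma}
\proof
Take $x\in\Gamma_j(u)$, and put $c=c_j(u)$ and $W=\Gamma_{t-1}(u)\cap\Gamma_{j+t-1}(x)$. The ratio $|W|/|\Gamma_{t-1}(u)|$ is a product of $t-1$ factors of the form $b_{j+i}/b_i$, so it is bounded away from $0$. For $w\in W$ let $f(w,y)=|D(w,y)\cap C(x,u)|$. Then
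\[\sum f=|W|c\delta,\qquad \sum f^2\leq |W|c\delta+c^2\theta\delta|\Gamma_{t-1}(u)|.\]
If $f(w,y)>0$ then $y\in C(x,w)$, so $f$ has at most $|W|c_{j+t-1}(w)$ non-zero values. Now apply the Cauchy--Schwarz inequality.
\qed

\begin{proposition}\label{bipsmall}
If $\Gamma$ is bipartite, then $c_j(v)$ is small for both types.
\end{proposition}
\proof
Let $t$ be a jump, so that $\delta=\delta_t(w)$. Each pair $(w,y)$ partitions $\Gamma(u)$ into $I=C(w,u)$, $D=D(w,y)$ and $O=B(y,u)$, where $|D|=\delta_t(u)$. For distinct $p,p'\in\Gamma(u)$, let $\nu(X,Y)$ count the pairs $(w,y)$ with $p\in X$ and $p'\in Y$.

The numbers $\nu(I,D\cup O)$ and $\nu(I,O)$ are $|\Gamma_{t-2}(p)\cap\Gamma_t(p')|$ multiplied by $b_{t-1}(w)$ and by $b_t(w)$ respectively. Also $\nu(I\cup D,O)=c_t(y)|\Gamma_{t-1}(p)\cap\Gamma_{t+1}(p')|$. So these three numbers do not depend on $(p,p')$, and hence neither do $\nu(I,D)$, $\nu(D,I)$ and $\nu(D,O)$. The same holds for $\nu(D,\Gamma(u))$, and so for $\nu(D,D)$. Averaging over $(p,p')$ and using \eqref{eq:b},
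\[\nu(D,D)\leq|\Gamma_{t-1}(u)|\,b_{t-1}(w)\Bigl(\frac{\delta_t(u)}{k(u)}\Bigr)^2\leq|\Gamma_{t-1}(u)|\frac{\delta^2}{b_{t-1}(w)}.\]
Thus Lemma~\ref{growth} applies with $\theta=O(\delta/k(w))$. Since $c_{j+t-1}(w)=o(k(w))$, it gives
\[c_j(u)\,\delta_t(w)\leq 2c_{j+t-1}(w).\]

Let $v$ have valency $\kappa$ and let $v'$ have the other type. Iterating, we obtain for every fixed $m$ that $(\delta_t(v)/2)^m\leq\kappa$ if $t$ is odd, and $(\delta_t(v)\delta_t(v')/4)^m\leq\kappa$ if $t$ is even. So $\delta_t(v)$ is small for all $t$, and $\delta_t(v')$ is small for even $t$. For odd $t\geq3$, \eqref{eq:c} gives $c_t(v')\leq c_{t-1}(v')c_t(v)$. The result follows by induction.
\qed

In the next three lemmas $\Gamma$ is not bipartite and $k$ is its valency. We may assume that the limits $\alpha_j=\lim\log_k n_j$ and $\gamma_j=\lim\log_k c_j$ exist.

\begin{lemma}\label{eta}
There is $\eta>0$ such that $n_j\leq k^{1-\eta}$ for every fixed $j$.
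\end{lemma}
\proof
We may assume that some $\alpha_t$ is positive. Take $t$ least with this property, so $t\geq2$, and fix $j\geq2$. For a vertex $y$, let $f_y$ be the sum of the characteristic vectors of $\Gamma_{j-1}(y)$ and $\Gamma_j(y)$, each scaled to have norm $1$. Write $\langle f_y,f_z\rangle=\varphi(\dist(y,z))$. Then $\varphi\geq0$, $\varphi(0)=2$, and $\varphi(h)=0$ for $h>2j$.

Let $\dist(z,v)=h\geq t$. Distinct neighbours of $v$ are at distance $2$. So the difference between the averages of $f_y$ over $y\in N(z,v)$ and over $y\in B(z,v)$ has squared norm $(2-\varphi(2))(1/n_h+1/b_h)$, which is $O(1/n_t)$. Taking the inner product with $f_z$ gives
\[\min\{\varphi(h-1),\varphi(h)\}\leq\varphi(h+1)+O(n_t^{-1/2}).\]
Descending from a value of $h$ larger than $2j$ and $t$, we find $m\in\{t-1,t\}$ with $\varphi(m)=O(n_t^{-1/2})$.

Let $X$ be the adjacency matrix, and let $F$ be the symmetric matrix with rows $f_y$. The matrices $X^mF^2$ and $FX^mF$ have the same trace, and both have constant diagonal. Hence the sum of $\varphi(\dist(y,z))$ over all walks of length $m$ from $y$, where $z$ is the end of the walk, equals
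\[\langle f_y,X^mf_y\rangle\geq a_j^m+(b_{j-1}c_j)^{m/2}\geq a_j^m+c_j^m\geq(n_j/2)^m.\]
By the choice of $t$, all but $k^{m-1+o(1)}$ of these $k^m$ walks are geodesics. So $(n_j/2k)^m\leq k^{-\alpha_t/2+o(1)}$. Thus $\alpha_j\leq1-\alpha_t/(2t)$ for all $j$.
\qed

\begin{lemma}\label{csmall}
Each $c_j$ is small.
\end{lemma}
\proof
If $\gamma_t>\gamma_{t-1}$ and we can take $\theta\leq k^{-\beta+o(1)}$ in Lemma~\ref{growth}, then
\begin{equation}\label{eq:gamma}
\gamma_{j+t-1}\geq\gamma_t+\min\{\gamma_j,\beta\}.
\end{equation}
Suppose that $\gamma_2>0$, and take $t=2$. If $p,p'\in D(w,y)$, then $y$ is adjacent to $p$ and $p'$, and $w$ is adjacent to $u$ and $y$. This leaves at most $c_2^2$ pairs $(w,y)$, so we may take $\beta=1-\gamma_2$. Then \eqref{eq:gamma} forces $\gamma_j=1$ for some $j$, contrary to Lemma~\ref{eta}. Hence $\gamma_2=0$.

For general $t$ we have $D(w,y)\subseteq N(y,u)$, so $\sum|D(w,y)|^2\leq n_tk\delta|\Gamma_{t-1}(u)|$. By Lemma~\ref{denom}(a), each $G_u$-orbit on pairs of distinct neighbours has length at least $k(k-1)/c_2$. So we may take $\theta=c_2n_t/(k-1)$ and $\beta=\eta$. If some $\gamma_j$ is positive, let $t$ be least with $\gamma_t>\sup_i\gamma_i-\min\{\gamma_j,\eta\}$. Then \eqref{eq:gamma} gives a contradiction.
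\qed

The following is a local version of a theorem of Ivanov \cite{Iv}.

\begin{lemma}\label{jumps}
There are infinitely many jumps.
\end{lemma}
\proof
Suppose that no jump exceeds $T$. We claim that $N(v,x)=N(y,x)$ whenever $v,y$ are adjacent and both have distance at least $2T$ from $x$. If their distances from $x$ differ, one of these two sets contains the other and they have the same size. Otherwise take $u$ on a geodesic from $x$ to $v$ with $\dist(u,v)=T$. Then $y\in N(x,v)=N(u,v)$, so $u$ also lies on a geodesic from $x$ to $y$. Hence $N(v,x)=N(u,x)=N(y,x)$, as claimed.

Fix an edge $\{x,x'\}$, and put $h(z)=\dist(x,z)-\dist(x',z)$ and $\sigma(z)=\dist(x,z)+\dist(x',z)$. Call an edge \emph{active} if $h$ differs at its ends; for example, $\{x,x'\}$ is active. By the claim applied to $x$ and to $x'$, no edge at a fixed distance at least $2T$ from $\{x,x'\}$ is active. Among the active edges at distance less than $2T$, choose $\{v,y\}$ with the \emph{weight} $\sigma(v)+\sigma(y)$ as large as possible. Since this edge is active, $|\sigma(v)-\sigma(y)|\leq1$.

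Every $g$-arc lies in the same positive number of shortest cycles, namely $c_g-1$ or $a_g$. Choose a shortest cycle through $\{v,y\}$ uniformly at random. Its arc $(y,v,v_1,\dots,v_{g-1})$ is uniformly distributed among the $g$-arcs beginning with $(y,v)$. Similarly for its arc $(v,y,y_1,\dots,y_{g-1})$. By Lemma~\ref{eta}, with probability $1-o(1)$ we have
\[\sigma(v_i)=\sigma(v)+2i\quad\text{and}\quad\sigma(y_i)=\sigma(y)+2i\qquad(1\leq i<g).\]
If the girth is odd, the one remaining vertex $z$ then has $\sigma(z)\geq\max\{\sigma(v),\sigma(y)\}$. So every other edge of the cycle has larger weight than $\{v,y\}$ and is not active. But a cycle cannot have exactly one active edge.
\qed

\section{The local actions}\label{sec:local}

We return to the general case, and write $L_v$ for the group induced by $G_v$ on $\Gamma(v)$. By Section~\ref{sec:numbers}, there are infinitely many jumps and $n_j(v)\leq k(v)^{1-\eta}$ for some $\eta>0$ independent of $j$. Moreover each $c_j(v)$ is small, so the denominators in Lemma~\ref{denom} are small. In particular:
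\begin{equation}\label{closure}
\begin{minipage}{0.85\textwidth}
\emph{if $P$ is a geodesic from $x$ to $v$, then every $G_P$-invariant subset of $\Gamma(v)$ of size $k(v)^{o(1)}$ is contained in $N(x,v)$.}
\end{minipage}
\end{equation}

\begin{lemma}\label{large}
We have $\log|L_v|/\log k(v)\to\infty$.
\end{lemma}
\proof
Let $\dist(x,v)=j\geq1$, let $p\in B(x,v)$, and let $t>j$ be a jump. Consider walks $(x=x_0,\dots,x_r)$ with $r=t-j$. The number with $\dist(v,x_r)=t$ is $\prod_{i<r}b_{j+i}(x_i)$. The number with $\dist(p,x_r)=t+1$ is $\prod_{i<r}b_{j+1+i}(x_i)$, which is smaller. So some $y\in\Gamma_t(v)$ satisfies $N(y,v)\supseteq N(x,v)\cup\{p\}$.

By induction, for each $m$ there is a fixed $j$ such that every $m$-subset of $\Gamma(v)$ lies in $N(x,v)$ for some $x\in\Gamma_j(v)$. These sets form one $L_v$-orbit. Its length is at least $(k(v)/n_j(v))^m\geq k(v)^{\eta m}$.
\qed

\begin{lemma}\label{prim}
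Let $L$ run through a sequence of primitive groups of degree $k\to\infty$. Suppose that $\log|L|/\log k\to\infty$ and that all non-trivial subdegrees are $k^{1-o(1)}$. Fix $m$ and $\varepsilon>0$. Then every set of at least $k^\varepsilon$ points contains an $m$-tuple whose orbit has length $k^{m-o(1)}$.
\end{lemma}
\proof
We use the O'Nan--Scott theorem. A group preserving a product structure, or a diagonal group with at least three simple factors, has a non-trivial subdegree $O(\sqrt k)$. A diagonal group with two simple factors has order $O(k^3)$. So $L$ is almost simple or affine.

Let $L$ be almost simple. By \cite[Theorem 1.3]{LS}, a group of this kind has bounded base size unless its socle is an alternating group acting on subsets or partitions, or a classical group in a subspace action. The alternating actions have a non-trivial subdegree $O(k^{2/3})$, apart from the natural action, for which the lemma is clear. In the classical case let the natural module be $\F_q^n$; the condition on $|L|$ gives $n\to\infty$. For an action on pairs of subspaces, fixing one member of the pair gives a subdegree $O(\sqrt k)$. For an action on $t$-spaces we may take $t\leq n/2$. If $t\geq3$, then $k\geq q^{3n-O(1)}$, while the images of a subspace under the long root elements form an invariant set of size at most $q^{2n}$. If $t=2$, then $k\geq q^{2n-O(1)}$, while a subspace meets at least one and at most $O(q^n)$ others. So $L$ acts on an orbit of $1$-spaces, or is symplectic in characteristic $2$ and acts on quadratic forms.

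Let $L=V{:}L_0$ be affine, and choose $q$ maximal with $L_0\leq\GamL_n(q)$. Again $n\to\infty$. Apply Aschbacher's theorem \cite{Asch} to a smallest classical group on $V$ whose normaliser contains $L_0$. The stabiliser of a direct sum decomposition, a tensor decomposition or a subfield structure has an orbit of length at most $k^{1/2+o(1)}$ on non-zero vectors. The normaliser of a group of extraspecial type has order $k^{o(1)}$. By \cite{Lie85}, the groups in the almost simple class have order $k^{O(1)}$, except for alternating and symmetric groups on the deleted permutation module, which have an orbit of length $O(qn^2)$. Hence $L_0$ contains the quasisimple classical group.

In all the remaining cases $k=q^{n-O(1)}$ and the points lie in a projective or affine space over $\F_q$. (The quadratic forms with a given polarisation form an affine space.) A set of $k^\varepsilon$ points contains $m$ independent points. By Witt's lemma their orbit has length $q^{mn-O(1)}$.
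\qed

\begin{proposition}\label{nsmall}
Each $n_j(v)$ is small.
\end{proposition}
\proof
By Proposition~\ref{bipsmall} we may assume that $\Gamma$ is not bipartite. By Lemma~\ref{denom}(a), every non-trivial subdegree of $L_v$ is a multiple of $(k-1)/c_2$. Suppose that $L_v$ has $r$ blocks of imprimitivity, of size $b$. Then $k-1$ divides $c_2(b-1)$, and hence also $c_2(r-1)$. This gives $k-1\leq c_2\sqrt k$, which is false. So Lemma~\ref{prim} applies.

Suppose that $n_j\geq k^\varepsilon$, and choose $m$ with $\eta m>j$. For $x\in\Gamma_j(v)$, the set $N(x,v)$ has at least $k^{m-o(1)}/n_j^m>k^j$ images under $L_v$. But $|\Gamma_j(v)|\leq k^j$.
\qed

\begin{proposition}\label{local}
Each $L_v$ is as in Theorem~$\ref{2trans}$. If $g=2$, then any two points of $\Gamma(v)$ lie in exactly one of the sets $N(x,v)$ with $x\in\Gamma_2(v)$.
\end{proposition}
\proof
If $g\geq3$, then $G$ is transitive on the $2$-arcs of each type. So $L_v$ is $2$-transitive, and Lemma~\ref{large} applies.

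Let $g=2$, and call the sets $N(x,v)$ with $x\in\Gamma_2(v)$ \emph{blocks}. By \eqref{eq:b} with $t=2$, the ratio of any two valencies is small. Distinct points $p,p'\in\Gamma(v)$ lie in $N(x,v)$ for each $x\in N(p',p)\setminus\{v\}$. The average number of blocks through two points is at most $|\Gamma_2(v)|n_2(v)^2/(k(v)(k(v)-1))$, which is small. By Lemma~\ref{denom}(a), the number through any two points is therefore small. So the union of all blocks meeting $N(x,v)$ in at least two points is small, and by \eqref{closure} it equals $N(x,v)$. Thus the blocks form a linear space.

It remains to show that $L_v$ is flag-transitive on this space. Let $Y$ be the union of a $G_{vp}$-orbit of blocks through $p$, with $p$ removed. Any block through $p$ is $N(x,v)$ for some $x\in\Gamma(p)\setminus\{v\}$. Compare the proportion $\rho$ of $Y$ in $B(p,v)$ with the proportion of $Y\cap B(x,v)$ in $B(x,v)$. Both have small denominators, by Lemma~\ref{denom}(b) for the geodesics $(p,v)$ and $(x,p,v)$. They differ by at most $n_2(v)/b_2(v)$, so they are equal. Hence $Y$ also has proportion $\rho$ in $N(x,v)\setminus\{p\}$. That proportion is $0$ or $1$, so $\rho=1$.
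\qed

In cases (b) and (c) of Theorem~\ref{2trans} we regard $\Gamma(v)$ as a projective or affine space over $\F_q$, where $q=k(v)^{o(1)}$. The \emph{rank} of a subspace is the least number of points spanning it, and \emph{lines} have rank $2$. In cases (a) and (d) we put $q=1$ and regard every subset as a subspace. The union of the spans of all triples from $N(x,v)$ has size $k(v)^{o(1)}$. So, by \eqref{closure}, each $N(x,v)$ is a subspace.

For $p\in\Gamma(v)$ let $\Pi(v,p)$ be the set of lines of $\Gamma(v)$ through $p$. It has size $k(v)^{1-o(1)}$. The group $(L_v)_p$ acts on it with soluble kernel and induces an almost simple group, whose socle we call $S_v$. This socle is primitive. It is an alternating group in its natural action, or $\PSL_m(q)$ or $\PSp_m(q)$ on projective points, or $\Omega^\pm_m(2)$ on singular points. In each case the degree or dimension tends to infinity.

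\section{The case $g\geq3$}\label{sec:g3}

Call a subgroup of $G_{wv}$ \emph{full at $(w,v)$} if the group it induces on $\Pi(w,v)$ contains $S_w$. Let $M_r(w,v)$ be the subgroup of $G$ fixing every $r$-arc that begins with $(w,v)$. Thus $M_1(w,v)=G_{wv}$, and $M_2(w,v)$ is the kernel of $G_v$ on $\Gamma(v)$.

\begin{lemma}\label{full}
For $1\leq r\leq g-1$, the group $M_r(w,v)$ is full at $(w,v)$.
\end{lemma}
\proof
This holds for $r=1$. Assume it for all arcs and some $r\leq g-2$, and let $P=(w,v,\dots,z',z)$ be an $r$-arc. Then $G_P$ is full at both $(w,v)$ and $(z,z')$. Let $K$ be its kernel on $\Pi(z,z')$.

Suppose that $K$ is trivial on $\Pi(w,v)$. Proper quotients of our almost simple groups are soluble, so $G_P$ has the same kernel on the two sets. Hence $S_w\cong S_z$. The two actions of this group are equivalent, or are the actions of $\PSL_m(q)$ on points and on hyperplanes. So $G_P$ preserves a subset of $\Pi(w,v)\times\Pi(z,z')$, namely a bijection or the incidence relation. Its proportion is $1/|\Pi(w,v)|$ or $(q^{m-1}-1)/(q^m-1)$, and in lowest terms the denominator is $|\Pi(w,v)|$. Since $r+2\leq g$, every arc obtained by adding one step at each end of $P$ is a geodesic. This contradicts Lemma~\ref{denom}(b).

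Thus $K$ is full at $(w,v)$. It induces a soluble group on $\Gamma(z)$, so the kernel $K_P$ of $G_P$ on $\Gamma(z)$ is also full at $(w,v)$. If two full subgroups normalise each other, then their intersection contains their commutator subgroup and so is full. Hence each $M_r(w,v)\cap K_P$ is a full normal subgroup of $M_r(w,v)$. For the same reason their intersection over all $P$ is full, and this intersection is $M_{r+1}(w,v)$.
\qed

\begin{lemma}\label{transfer}
Let $t$ be a jump, $\dist(u,w)=t-1$ and $K\leq G_{uw}$. If all $K$-orbits on $\Gamma(u)$ are small, then so are all $K$-orbits on $\Gamma(w)$.
\end{lemma}
\proof
The set $N(u,w)$ is small. Any other $y\in\Gamma(w)$ is linked to some $p\in\Gamma(u)$, and then $y^K$ lies in the union of the small sets $N(p',w)$ with $p'\in p^K$.
\qed

\begin{proposition}\label{g3}
If $g\geq3$, then the conclusion of Theorem~$\ref{main}$ holds.
\end{proposition}
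\proof
Suppose that $g\geq4$. Take a $(g-1)$-arc $(w,v,\dots,z)$ and a neighbour $u$ of $v$ not on it. Then $K=M_{g-1}(w,v)$ fixes $z$, $u$ and all neighbours of $u$. Since $\dist(u,z)=\dist(z,w)=g-1$, two applications of Lemma~\ref{transfer} show that $K$ has small orbits on $\Gamma(w)$. This contradicts Lemma~\ref{full}. So $g=3$. Let $M$ be the kernel of $G_v$ on $\Gamma(v)$. It is full at $(w,v)$ for each $w\in\Gamma(v)$.

Suppose that $4$ is a jump, and take a $3$-arc $(w,v,u,z)$. By Lemma~\ref{transfer} with $t=3$, the group $M_z$ has small orbits on $\Gamma(z)$. By the same lemma with $t=4$, it has small orbits on $\Gamma(w)$. Now $z$ is linked to some $p\in B(u,w)$, so $z\in N(p,u)$ and the $M_p$-orbit of $z$ is small. Hence $M_p$ has small orbits on $\Gamma(w)$. But $S_w$ is transitive of rank at most $3$ on $\Pi(w,v)$, so $M_p$ has an orbit of length $k(w)^{1-o(1)}$. This contradiction shows that $n_4=n_3$.

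Suppose that $a_3>0$. Then $\Gamma$ is not bipartite and has a $7$-cycle $(v=v_0,v_1,\dots,v_6)$. The pointwise stabiliser $K$ of this cycle in $M$ has index at most $k^4$. By Lemma~\ref{transfer}, $K$ has small orbits on $\Gamma(v_2)$, on $\Gamma(v_4)$ and on $\Gamma(v_6)$ in turn. So every $M$-orbit on $5$-tuples from $\Gamma(v_6)$ has length at most $k^{4+o(1)}$. But $S_{v_6}$ has an orbit of length $k^{5-o(1)}$ on $5$-tuples from $\Pi(v_6,v)$. Hence $a_3=0$.

Now $c_2=1$ and $c_3=c_4\geq2$. By \eqref{eq:c} this value is the same for both types, and it is small. As $\Gamma$ has no odd cycle of length at most $7$, the graph $\widetilde\Gamma$ has the same parameters $c_2,c_3,c_4$. By Theorem~\ref{RS}, $\widetilde\Gamma\cong I_q(n,e)$ for some $q,n,e$. Both $e$ and $n-e$ tend to infinity, because the diameter does.

The automorphisms of $I_q(n,e)$ fixing the biparts form the group $\PGamL_n(q)$, or $S_n$ if $q=1$; see \cite[Sections 9.1, 9.3]{BCN}. The group $G$ is transitive on $e$-subspaces or $e$-subsets. So it contains $\PSL_n(q)$ by \cite[Proposition 8.4]{CK}, or $A_n$ by the classification of multiply homogeneous groups. Now apply Lemma~\ref{double}.
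\qed

\section{The case $g=2$}\label{sec:g2}

Throughout this section $g=2$. Recall that all valencies are then $\kappa^{1+o(1)}$.

\begin{lemma}\label{tau}
\begin{enumerate}[(a)]
\item The lines of $\Gamma(v)$ are the sets $N(x,v)$ with $x\in\Gamma_2(v)$.
\item For adjacent $v,p$, the line of $\Gamma(v)$ through $p$ and $p'$ determines the line $N(p',p)$ of $\Gamma(p)$. This gives a bijection $\tau_{vp}:\Pi(v,p)\to\Pi(p,v)$ with inverse $\tau_{pv}$.
\item The group $S_v$ is alternating or linear. The map $\tau_{vp}$ extends to a rank-preserving isomorphism from the lattice of subspaces of $\Gamma(v)$ containing $p$ to that of $\Gamma(p)$ containing $v$.
\item The subspace $N(x,v)$ has rank $\dist(x,v)$. The geometries $\Gamma(v)$ are all isomorphic.
\end{enumerate}
\end{lemma}
\proof
(a) The blocks of Proposition~\ref{local} are subspaces. Those through $p$ give a $G_{vp}$-invariant partition of $\Pi(v,p)$ into small parts. By primitivity the parts are single lines.

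(b) The union of the sets $N(p'',p)$, over all $p''\neq p$ on the line through $p$ and $p'$, is small. By \eqref{closure} for the geodesic $(p',v,p)$, it equals $N(p',p)$. The two maps are inverse because $x\in N(p',p)$ if and only if $p'\in N(x,v)$.

(c) A $3$-arc $(p',v,p,x)$ is a geodesic exactly when the lines it determines in $\Pi(v,p)$ and $\Pi(p,v)$ do not correspond under $\tau_{vp}$. So by Lemma~\ref{denom}(b), every $G_{vp}$-invariant set of ordered pairs of distinct elements of $\Pi=\Pi(v,p)$ has a proportion with small denominator. For $\PSp_m(q)$ and $\Omega^\pm_m(2)$, the non-perpendicular pairs have proportion $q^{m-1}/(|\Pi|-1)$ and $2^{m-2}/(|\Pi|-1)$. In lowest terms the denominators are $(|\Pi|-1)/q$ and $(|\Pi|-1)/2$, which are not small. So $S_v$ is alternating or linear.

Since $\tau_{vp}$ is $G_{vp}$-equivariant, it identifies $S_v$ with $S_p$. In the linear case the projective space on $\Pi$ is determined by $S_v$: the line through two points consists of these points and the shortest remaining orbit of their stabiliser. So $\tau_{vp}$ is a collineation.

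(d) Let $\dist(x,v)=j$. The group $L_v$ is transitive on the $\kappa^{j+1-o(1)}$ independent $(j+1)$-tuples of points. As $N(x,v)$ is small and $|\Gamma_j(v)|\leq\kappa^{j+o(1)}$, the rank of $N(x,v)$ is at most $j$. Suppose that it equals $j$, and let $p\in B(x,v)$. The image under $\tau_{vp}$ of the span of $N(x,v)$ and $p$ has rank $j+1$, and by \eqref{closure} it lies in $N(x,p)$. The first assertion follows by induction.

By (c), the second assertion can only fail if one type is projective and the other is affine over the same field. Then \eqref{eq:c} with $t=3$ gives $(q^2+q+1)/(q+1)=q$, which is false.
\qed

From now on we count the case $q=1$ as projective. We shall show that transport around a quadrangle is trivial, using the following lemma.

\begin{lemma}\label{central}
Let $K$ be the pointwise stabiliser of a quadrangle $(v,p,w,p')$, and let $\ell$ be the line of $\Gamma(v)$ through $p$ and $p'$. A collineation commuting with $K$ is trivial if it acts on any of the following:
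\begin{enumerate}[(a)]
\item the quotient space $\Gamma(v)/\ell$, where $\Gamma(v)$ is projective;
\item $\Gamma(v)$ itself, where $\Gamma(v)$ is projective and $q\geq2$;
\item the space at infinity of $\Gamma(v)$, where $\Gamma(v)$ is affine.
\end{enumerate}
\end{lemma}
\proof
The index of $K$ in $G_{vpp'}$ is at most $c_2-1\leq q$. If $q=1$, then $K$ induces at least the alternating group on $\Gamma(v)\setminus\ell$, and (a) follows.

Let $q\geq2$, and take $p$ as origin in the affine case. For each vector space complement $W$ to $\ell$, the group $L_v$ contains a copy of $\SL(W)$ fixing $\ell$ pointwise. This has no proper subgroup of index at most $q$, so it lies in the group induced by $K$. Hence every point of the space in question, other than those coming from $\ell$, is the centre of a non-trivial elation induced by $K$. A collineation commuting with $K$ fixes all these points, so it is trivial.
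\qed

\subsection{Graphs without pentagons}

\begin{lemma}\label{notaffine}
If $a_2=0$, then $\Gamma(v)$ is projective.
\end{lemma}
\proof
Suppose that it is affine. Identify each $\Pi(v,p)$ with the space at infinity $\Pi_v$, whose points we call directions. Then $\tau_{vp}$ is a collineation from $\Pi_v$ to $\Pi_p$. By Lemma~\ref{central}(c), the composite of these maps around a quadrangle is trivial. So if $\dist(v,w)=2$, the map $\sigma_{vw}=\tau_{pw}\circ\tau_{vp}$ does not depend on the common neighbour $p$.

Let $\dist(u,w)=3$, and let $E$ be the plane $N(u,w)$. Call the lines $C(v,w)$ with $v\in C(w,u)$ \emph{used}; they lie in $C(u,w)$. For $p\in C(u,w)$, the set $m_p=C(u,p)$ is a line of $\Gamma(p)$ missing $w$. The used lines through $p$ are the images under $\tau_{pw}$ of the $q$ lines joining $w$ to the points of $m_p$. Hence $c_3\geq q^2-q+1>|E|/2$. If there were a vertex $o\in A(u,w)$, then $a_2=0$ would give $C(o,u)\subseteq A(w,u)$, and so $a_3\geq c_3$. This is impossible, so $C(u,w)=E$.

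Each $p\in E$ therefore lies on exactly one unused line of $E$. Its direction $\beta_p$ is the image under $\tau_{pw}$ of the direction of $m_p$. The unused lines partition $E$, so they are parallel and $\beta_p$ does not depend on $p$.

Now fix $v\in C(w,u)$, and let $p$ run through $\Gamma(v)\cap\Gamma(w)$. This is a line of $\Gamma(v)$ missing $u$. The line $m_p$ is the image under $\tau_{vp}$ of the line of $\Gamma(v)$ joining $u$ to $p$. So $\beta_p$ is the image under $\sigma_{vw}$ of the direction of this joining line. Thus $\beta_p$ takes $q$ different values, a contradiction.
\qed

\begin{proposition}\label{Dn}
If $a_2=0$, then the conclusion of Theorem~$\ref{main}$ holds.
\end{proposition}
\proof
The geometries $\Gamma(v)$, the maps $\tau_{vp}$ and the quadrangles all lift to $\widetilde\Gamma$, and we work in that graph. Let $n$ be the rank of $\Gamma(v)$.

A \emph{chamber} is an edge $\{v,p\}$, with $v$ in the first bipart, together with a maximal flag $\{p\}=U_1\subset U_2\subset\dots\subset U_{n-1}$ of $\Gamma(v)$. Under $\tau_{vp}$ this flag corresponds to a maximal flag $\{v\}=U_1'\subset U_2'\subset\dots\subset U'_{n-1}$ of $\Gamma(p)$. For $i\geq1$, two chambers are \emph{$i$-adjacent} if they share $v$ and all $U_j$ with $j\neq i$. They are \emph{$0$-adjacent} if they share $p$ and all $U_j'$ with $j\neq1$. This chamber system is connected. Its residues of cotype $0$ and $1$ are the flag complexes of the spaces $\Gamma(v)$ and $\Gamma(p)$. They correspond to the vertices of $\widetilde\Gamma$, and two of them meet exactly when the vertices are adjacent.

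Consider a residue of type $\{0,1\}$. Since $a_2=0$, the set $U_2\cup U_2'$ induces a complete bipartite graph. The chambers of the residue arise by transporting the flag $(U_3,\dots,U_{n-1})$ along the edges of this graph. By Lemma~\ref{central}(a), transport around a quadrangle is trivial. So there is exactly one such chamber on each edge, and the residue is a generalised digon. Hence the chamber system has Coxeter type $D_n$, with panels of size $q+1$.

By Tits's theorem \cite[Corollary 3]{Tits}, a connected chamber system of Coxeter type with no subdiagram $C_3$ or $H_3$ has a building $\Delta$ as its universal $2$-cover; see also \cite[Chapter 4]{Ronan}. Our system is $\Delta/K$, where the deck group $K$ acts freely on chambers. Also $G$ lifts to a group $\widehat G$ of type-preserving automorphisms of $\Delta$, with $\widehat G/K=G$.

If $q\geq2$, then $\Delta$ is the building of $\POm^+_{2n}(q)$ and $\widehat G$ is chamber-transitive. By Seitz's theorem \cite{Seitz}, $\widehat G$ is almost simple with socle $\POm^+_{2n}(q)$. The socle does not act freely on chambers, so $K=1$. Thus $\widetilde\Gamma\cong D_n(q)$ and $G\geq\POm^+_{2n}(q)$.

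If $q=1$, then $\Delta$ is a Coxeter complex, and $\widetilde\Gamma$ is the quotient of the $n$-cube by $K\leq2^{n-1}{:}S_n$. The residues corresponding to vertices have $n!$ chambers both in $\Delta$ and in $\Delta/K$. So $K$ acts freely on the vertices of the cube and is a $2$-group. A vertex stabiliser in $\widehat G$ contains $A_n$ and normalises $K$. Hence $K$ has trivial image in $S_n$, and is a proper $A_n$-invariant subspace of the even weight vectors. So $K$ is trivial or is generated by the all-one vector. Thus $\widetilde\Gamma$ is a cube or a folded cube, and $G_v\geq A_n$.

In both cases Lemma~\ref{double} completes the proof.
\qed

\subsection{Graphs with pentagons}

Now let $a_2>0$, so that $\Gamma$ is not bipartite. We first construct strongly closed subgraphs in the sense of Suzuki \cite{Suz}. Fix $j\geq2$. Form a graph on the pairs $(v,U)$, where $U$ is a subspace of $\Gamma(v)$ of rank $j$, by joining $(v,U)$ to $(p,\tau_{vp}(U))$ for each $p\in U$. Let $H(v,U)$ be the component of $(v,U)$.

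\begin{lemma}\label{sub}
The graph $H(v,U)$ projects injectively into $\Gamma$, and its image contains every geodesic of $\Gamma$ between two of its vertices. It is distance-regular of diameter $j$ and valency $n_j$, with the same numbers $c_i$ and $a_i$ as $\Gamma$ for $i\leq j$.
\end{lemma}
\proof
Take a walk of bounded length from $(v,U)$ to $(w,U')$. Its stabiliser has small index in $G_{v,U}$, and $G_{v,U}$ is transitive on $\Gamma(v)\setminus U$. So every small subset of $\Gamma(v)$ invariant under the stabiliser lies in $U$. Thus $N(w,v)\subseteq U$, and $U'=U$ if $w=v$. By symmetry $N(v,w)\subseteq U'$.

It follows that $\dist(v,w)\leq j$, by Lemma~\ref{tau}(d). It also follows that each geodesic from $w$ to $v$ lifts, one step at a time, to a walk from $(w,U')$ to $(v,U)$. So no vertex of $H(v,U)$ is at distance $j+1$ from $(v,U)$, and the above statements apply to any two of its vertices. The lemma follows.
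\qed

Let $h_j$ be the number of vertices of $H(v,U)$. Then
\[h_j=\sum_{i=0}^j\frac{(n_j-n_0)(n_j-n_1)\cdots(n_j-n_{i-1})}{c_1c_2\cdots c_i}.\]
Counting the subgraphs of diameter $j-1$ inside $H(v,U)$ shows that
\begin{equation}\label{eq:div}
h_{j-1}\ \text{divides}\ h_j\cdot(\text{the number of hyperplanes of }U).
\end{equation}

\begin{lemma}\label{quads}
We have $c_2=2$, and $\Gamma(v)$ is projective. Either $q=4$ and $h_2=16$, or $q=9$ and $h_2=56$.
\end{lemma}
\proof
Let $Q=H(v,\ell)$ for a line $\ell$. For each vertex $(w,\ell')$ of $Q$, the group $G_{w,\ell'}$ preserves $Q$ and is $2$-transitive on $\ell'$. So $Q$ is a non-bipartite $2$-arc transitive strongly regular graph. By the classification of these graphs in \cite{JP}, $Q$ is the pentagon, the Petersen graph, the Hoffman--Singleton graph, the folded $5$-cube, the Gewirtz graph, the $M_{22}$-graph or the Higman--Sims graph. The corresponding triples $(h_2,n_2,c_2)$ are
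\[(5,2,1),\ (10,3,1),\ (50,7,1),\ (16,5,2),\ (56,10,2),\ (77,16,4),\ (100,22,6).\]
Also $n_2$ is $q+1$ or $q$, according as $\Gamma(v)$ is projective or affine. Apart from the two cases in the statement, this leaves the cases in Table~\ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|l|r|r|l|c|}
\hline
$h_2$ & $\Gamma(v)$ & $n_3$ & lines in a plane & $h_3$ & $c_3$\\
\hline
5 & projective, $q=1$ & 3 & 3 & $10+6/c_3$ & none\\
5 & affine, $q=2$ & 4 & 6 & $17+24/c_3$ & 3\\
10 & projective, $q=2$ & 7 & 7 & $50+168/c_3$ & none\\
10 & affine, $q=3$ & 9 & 12 & $82+432/c_3$ & 4\\
50 & affine, $q=7$ & 49 & 56 & $2402+98784/c_3$ & 8\\
16 & affine, $q=5$ & 25 & 30 & $326+6000/c_3$ & none\\
77 & affine, $q=16$ & 256 & 272 & $16577+3916800/c_3$ & none\\
\hline
\end{tabular}
\caption{The cases to be excluded}\label{tab}
\end{center}
\end{table}

Let $(u,v,p,x)$ be a geodesic and let $y\in A(v,x)$. By Lemma~\ref{sub} with $j=2$, we have $N(y,v)=N(x,v)$. This set does not contain $u$, so $y\in A(u,x)$. Hence $a_3\geq a_2$, that is, $c_3\leq n_3-n_2+c_2$. The last column of the table lists the values of $c_3$ allowed by this inequality and by \eqref{eq:div} with $j=3$. (In the last row, $11$ divides $16577$ but not $3916800$.)

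In the three surviving cases $q=2,3,7$, we have respectively $h_3=25$, $190$, $14750$ and
\[h_4=177+\frac{448}{c_4},\qquad 4942+\frac{75816}{c_4},\qquad 5044502+\frac{1448494488}{c_4}.\]
An affine space of rank $4$ has $q(q^2+q+1)$ planes, and this number is coprime to $h_3$. So $h_3$ divides $h_4$ by \eqref{eq:div}. This gives respectively
\[25\mid 2c_4+23,\qquad 190\mid 2c_4+6,\qquad 14750\mid 2c_4+238.\]
None of these is compatible with $q+1\leq c_4\leq q^3$.
\qed

The next proof begins with the standard construction of a covering by a cube; compare \cite[Section 4.3]{BCN}.

\begin{proposition}\label{herm}
If $a_2>0$, then $\Gamma\cong\Her_n$ and the conclusion of Theorem~$\ref{main}$ holds.
\end{proposition}
\proof
For adjacent $v,p$ define a bijection $\rho_{vp}:\Gamma(v)\to\Gamma(p)$ as follows. It maps $p$ to $v$, and any other point $p'$ to the fourth vertex of the quadrangle on $(p',v,p)$. It is $G_{vp}$-equivariant, has inverse $\rho_{pv}$, and induces $\tau_{vp}$.

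Let $p,p',p''$ be non-collinear points of $\Gamma(v)$. Since $q>2$, their pointwise stabiliser has exactly three orbits of length $q-1$ on $\Gamma(v)$, namely the sides of the triangle with the vertices removed. The same holds for their images in $\Gamma(p)$. As $\rho_{vp}$ preserves the two sides through $p$, it preserves the third. So $\rho_{vp}$ is a collineation. By Lemma~\ref{central}(b), the composite of these maps around a quadrangle is trivial.

Fix $v$ and put $\Omega=\Gamma(v)$, a projective space of rank $n$. Consider the pairs $(w,\phi)$ with $\phi:\Omega\to\Gamma(w)$ a collineation. Let $a\in\Omega$ send $(w,\phi)$ to $(p,\rho_{wp}\circ\phi)$, where $p=\phi(a)$. By the previous paragraph these maps are commuting involutions, so they define an action of $\F_2^\Omega$.

Let $R\leq\PGamL_n(q)$ be the group of composites of the maps $\rho$ along closed walks at $v$. The orbit of $(v,1)$ has length $|V\Gamma|\,|R|$, so $R$ is a $2$-group. It is normalised by $L_v\geq\PSL_n(q)$, so $R=1$. Hence $\Gamma$ is the Cayley graph of $\F_2^\Omega/\calC$ with respect to $\Omega$, for some $L_v$-invariant binary code $\calC$. For a subspace $U$, the vertices of $H(v,U)$ form the subgroup generated by $U$. In particular $h_2$ is a power of $2$, so $q=4$ by Lemma~\ref{quads}.

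We regard codewords as subsets of $\Omega$. Since $a_1=0$ and $c_2=2$, a non-zero word has weight at least $5$. A word of weight $5$ containing $a$ and $b$ lies in $N(a+b,0)$, so it is a line. As $a_2>0$, all lines are words.

Let $a,b,c,d$ be points of a plane, no three collinear. By Lemma~\ref{sub}, the vertex $a+b+c+d$ is a sum of at most three points of that plane. So the plane contains a word of weight between $5$ and $7$ that includes at least three of $a,b,c,d$. This word is not a line, so it has weight $6$ or $7$. A set of seven points in the plane has three on a line, and adding that line gives a word of weight $6$. If a word of weight $6$ in the plane had three collinear points, it would be the sum of two lines, which has weight $8$. So $\calC$ contains a hyperoval. The hyperovals of a plane of order $4$ form one orbit of $\PGL_3(4)$, so $\calC$ contains them all.

Let $\calC_1\subseteq\calC$ be the code generated by the lines and hyperovals, and choose coordinates. A point $a$ with at least three non-zero coordinates is spanned by a sum of three non-zero vectors with disjoint supports. These define a triangle whose sides consist of points of smaller support. Take a hyperoval through one vertex of the triangle and through two non-vertex points of the opposite side. It has exactly one point off the three sides, and by applying a diagonal map we may take this point to be $a$. By induction, $\F_2^\Omega/\calC_1$ is spanned by the points with at most two non-zero coordinates. Each coordinate line gives one relation among these points. So the dimension of $\F_2^\Omega/\calC_1$ is at most $n+2\binom n2=n^2$.

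Sending the point spanned by a column vector $a$ to $a\bar a^{T}$ defines a linear map from $\F_2^\Omega$ onto the $n^2$-dimensional space of Hermitian matrices. It vanishes on lines and on hyperovals. It is enough to check this on a coordinate line and on the hyperoval
\[\{(1,0,0),\ (0,1,0),\ (0,0,1),\ (1,1,1),\ (1,\omega,\omega^2),\ (1,\omega^2,\omega)\},\]
where $\omega$ generates $\F_4^*$. So its kernel is $\calC_1$. The Hermitian matrices form an irreducible $\F_2\SL_n(4)$-module, by Steinberg's tensor product theorem. Hence $\calC=\calC_1$ and $\Gamma\cong\Her_n$. The group $G_v$ contains the group induced by $\SL_n(4)$, so it is transitive on every set $\Gamma_i(v)$.
\qed

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{sec:end}

\noindent{\it Proof of Theorem $\ref{main}$.}
A locally $(G,1)$-distance transitive cycle satisfies the conclusion. So if the theorem were false, there would be a sequence of counterexamples satisfying Hypothesis~\ref{hyp}. By Propositions~\ref{g3}, \ref{Dn} and~\ref{herm}, infinitely many of its terms satisfy the conclusion, a contradiction.
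\qed

\noindent{\it Proof of Corollary $\ref{cor}$.}
Such a graph has two types of vertices, so it is bipartite and Theorem~\ref{main} applies. Every graph listed there is vertex-transitive, except for $I_q(n,e)$ with $n\neq2e+1$. That graph has two different valencies.
\qed

\end{document}
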